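# A gauge-free proof of the conservation law for even order elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hörter–Lamm conservation law for systems of order $2m$ in dimension $2m$ with an antisymmetric potential. The multiplier $A$ solves a linear equation. Antisymmetry cancels the only critical term in the equation for $AA^T$, and this bounds $A$ in $L^\infty$. The Fredholm alternative then produces $A$, and the required factorization $A=(I+\varepsilon)P$ is its polar decomposition.

## 1. Introduction

### The theorem

Let $m\ge2$ and $n\ge 1$. Let $D_r\subset\mathbb R^{2m}$ be the open ball of radius $r$ about $0$, and put $D=D_1$. For $\mathbb R^n$-valued maps $u$ consider

$$
\Delta^m u=\sum_{k=0}^{m-1}\Delta^k(V_k\cdot\nabla u)+\sum_{k=0}^{m-2}\Delta^k\operatorname{div}(w_k\nabla u).\tag{1}
$$

The $w_k$ are $n\times n$ matrices and the $V_k$ are matrix-valued vector fields, with

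$$
\begin{gathered}
w_k\in W^{2k+2-m,2}(D),\qquad V_k\in W^{2k+1-m,2}(D),\qquad V_0=\nabla\eta+F,\\
\eta=-\eta^T\in W^{2-m,2}(D),\qquad F\in W^{2-m,\frac{2m}{m+1},1}(D).
\end{gathered}\tag{2}
$$

Let $\sigma$ be the sum of the norms of $w_0,\dots,w_{m-2},V_1,\dots,V_{m-1},\eta,F$ in these spaces. A weak solution is a $W^{m,2}$ map satisfying (1) in distributions. The spaces and products are recalled in Section 2.

We identify 1-forms with vector fields and use the signs $d=\nabla$, $\delta=\operatorname{div}$, $\Delta=\sum\partial_i^2$. For a matrix-valued 2-form $B=(B_{ij})$, $B_{ij}=-B_{ji}$, we put $(\delta B)_j=\sum_i\partial_iB_{ij}$ and $\langle B,du\rangle_i=\sum_jB_{ij}\partial_ju$.

For a matrix field $A$, define

$$
X(A)=\nabla\Delta^{m-1}A+\sum_{k=0}^{m-1}(\Delta^kA)V_k-\sum_{k=0}^{m-2}(\nabla\Delta^kA)w_k .
$$

The same formula applies to row vectors. Define also

$$
\Gamma_k(f)=\sum_{l=0}^{k-1}\Big((\Delta^lA)\nabla\Delta^{k-l-1}f-(\nabla\Delta^lA)\Delta^{k-l-1}f\Big),\qquad\Gamma_0=0,
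$$

and

$$
\begin{aligned}
J={}&\sum_{l=0}^{m-1}(\Delta^lA)\nabla\Delta^{m-l-1}u-\sum_{l=0}^{m-2}(\nabla\Delta^lA)\Delta^{m-l-1}u-\sum_{k=1}^{m-1}\Gamma_k(V_k\cdot\nabla u)\\
&-\sum_{k=0}^{m-2}\Big(\Gamma_k\big(\operatorname{div}(w_k\nabla u)\big)+(\Delta^kA)w_k\nabla u\Big).
\end{aligned}\tag{3}
$$

**Theorem.** *Assume (2). There are $\sigma_0,C>0$, depending only on $m$ and $n$, with the following properties.*

*(i) If $\sigma<\sigma_0$, there are $\varepsilon\in W^{m,2}\cap L^\infty(D,\mathbb R^{n\times n})$, $P\in W^{m,2}(D,SO(n))$ and a matrix-valued 2-form $B\in W^{2-m,2}(D)$ such that $A=(I+\varepsilon)P$ satisfies $X(A)=\delta B$ in $D$, and*

$$
\|\varepsilon\|_{W^{m,2}}+\|\varepsilon\|_{L^\infty}+\|P-I\|_{W^{m,2}}+\|B\|_{W^{2-m,2}}\le C\sigma .
$$

*Moreover, $\varepsilon$ is symmetric and continuous.*

*(ii) With these $A$ and $B$, and for any ball $U\subset D$, a map $u\in W^{m,2}(U,\mathbb R^n)$ is a weak solution of (1) in $U$ if and only if*

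$$
\operatorname{div}\big(J-\langle B,du\rangle\big)=0\quad\text{in }\mathcal D'(U).\tag{4}
$$

*(iii) Whatever the size of $\sigma$, every weak solution of (1) in a ball $U\subset D$ is continuous in $U$.*

This contains the main theorem of Hörter and Lamm [HL], which asserts (i) and (ii) on $D_{1/2}$. Equation (4) is their conservation law. They write the last term of (3) as $(\Delta^kA)\,d\Delta^{-1}\delta(w_k\,du)$, where $d\Delta^{-1}\delta$ stands for the identity, as in [LG].

### Previous results

Rivière [R1] found the conservation law for $m=1$. Lamm and Rivière [LR] treated $m=2$, and de Longueville and Gastel [LG] treated $m\ge3$. Hörter and Lamm [HL] gave another proof, with $A$ in the form $(I+\varepsilon)P$. Guo, Xiang and Zheng [GXZ] obtained the conservation law on the whole ball. Guo and Xiang [GX] improved (iii) to Hölder continuity, using a gauge but no conservation law.

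All constructions of $A$ known to me begin with a nonlinear problem: they find a rotation $P$ by a version of Uhlenbeck's gauge theorem [U]. This remains so in recent work on second order systems [Ba]. Schikorra [Sc] gave an elementary variational construction of the gauge in $W^{1,2}$, but [LG] and [HL] need it in $W^{m,2}$.

These two papers then correct $P$. They write the correction as a sum of derivatives indexed by multi-indices, and solve a coupled system of boundary value problems by iteration. For this, [LG] uses a uniqueness lemma based on Hardy–BMO duality, and [HL] uses a Wente-type lemma with variable coefficients.

### What is new

The contribution is a direct, linear construction of $A$. It needs no gauge theorem, Wente-type lemma, Hardy space, boundary value problem or fixed point argument.

To see the idea, keep only the critical part of the equation $\operatorname{div}X(A)=0$, which is

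$$
\Delta^{m-1}A+A\eta=0 .
$$

This controls the derivatives of $A$ up to order $m$ in $L^2$ by $\sigma\|A\|_\infty$. The whole difficulty is that $W^{m,2}\not\subset L^\infty$. However,

$$
\Delta^{m-1}(AA^T)=-A(\eta+\eta^T)A^T+\text{products of two derivatives of }A .
$$

The first term vanishes. The products have Lorentz exponent $1$ instead of $2$, which is enough to bound $AA^T$ in $L^\infty$. Since $|A|^2=\operatorname{tr}AA^T$, the estimate closes.

A precursor is Rivière's work [R2] on $\Delta A+A\Omega=0$. There a gauge is constructed first, and the maximum principle is then applied to the Gram matrix of the correction factor. Here the Gram matrix replaces the gauge, and no maximum principle is needed.

The product rule in Section 2 is of a standard kind, and the deductions of (ii) and (iii) from (i) follow [LR, LG]. All of these are proved in full below. The theorem in [HL] does not require $P$ to be an Uhlenbeck gauge, although their proof provides one. An appendix, not used elsewhere, recovers that information too.

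## 2. Preliminaries

We work on the torus $\mathbb T=(\mathbb R/4\mathbb Z)^{2m}\supset D$. The mean of $f$ is $\bar f$, and $\Delta^{-1}f$ is the mean-zero solution of $\Delta v=f-\bar f$. Constants $C$ depend only on $m$ and $n$, and $|\cdot|$ is the Frobenius norm. Every inclusion between spaces, or of a product of spaces, comes with the corresponding norm inequality.

### Spaces

For an integer $s\ge0$, the space $W^{s,p,q}$ consists of the functions whose derivatives of order at most $s$ lie in the Lorentz space $L^{p,q}$. The space $W^{-s,p,q}$ consists of the sums $\sum_{|\alpha|\le s}\partial^\alpha f_\alpha$ with $f_\alpha\in L^{p,q}$, normed by $\inf\sum\|f_\alpha\|_{L^{p,q}}$. Write $H^s=W^{s,2}=W^{s,2,2}$.

On $\mathbb T$ put

$$
E_0=H^m\cap L^\infty,\qquad E_j=H^{m-j}\quad(j\ge1),\qquad Z_j=W^{m-j,2,1}\quad(j\ge0).
$$

Both scales increase with $j$, and differentiation raises the index by one.

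We use the following classical facts about Lorentz spaces; see [ON, Pe, St].

- **Hölder's inequality.** $L^{p,2}\cdot L^{q,2}\subset L^{r,1}$ if $1<p,q,r<\infty$ and $\frac1p+\frac1q=\frac1r$.
- **Sobolev embedding.** $W^{s,p,q}\subset W^{s-1,p^*,q}$ if $s\in\mathbb Z$, $1<p<2m$ and $\frac1{p^*}=\frac1p-\frac1{2m}$. Also $W^{1,2m,1}\subset C^0$.
- **Calderón–Zygmund estimate.** $\Delta^{-1}:L^{2,1}\to W^{2,2,1}$ is bounded, by interpolation of the $L^p$ estimates. Hence so is $\Delta^{-1}:Z_{j+2}\to Z_j$.

In particular $Z_j\subset E_j$ for all $j$, and

$$
Z_0\subset C^0,\qquad E_j\subset L^{2m/j,2}\ \ (1\le j\le m),\qquad L^{2m/j,1}\subset Z_j\ \ (m\le j\le 2m-1).\tag{5}
$$

### Products

For $f\in H^s$ and $g\in H^t$ with $s+t\ge0$, the product $fg$ is the distribution $\varphi\mapsto\langle g,\varphi f\rangle$. It is local. It converges in distributions when one factor converges weakly and the other strongly. By smooth approximation, it obeys the Leibniz rule if $s+t\ge1$.

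**Lemma 1.** *For indices with sum at most $2m-1$,*

$$
E_j\cdot E_k\subset Z_{j+k}\ \ (j,k\ge1),\qquad E_0\cdot E_k\subset E_k\ \ (k\ge0),\qquad E_0\cdot Z_k\subset Z_k\ \ (k\ge1).
$$

*Proof.* Let $f\in E_j$ and $g\in E_k$ with $1\le j\le k$.

(a) If $k\le m\le j+k$, then $fg\in L^{2m/(j+k),1}\subset Z_{j+k}$ by (5) and Hölder's inequality.

(b) If $j+k\le m$, expand $\partial^\alpha(fg)$ for $|\alpha|\le m-j-k$. Each term $\partial^\beta f\,\partial^{\alpha-\beta}g$ lies in $E_{j+|\beta|}\cdot E_{m-j-|\beta|}$, and hence in $L^{2,1}$ by (a). So $fg\in Z_{j+k}$.

(c) If $k>m$, write $g=\sum_{|\alpha|\le k-m}\partial^\alpha g_\alpha$ with $g_\alpha\in L^2=E_m$, and use

$$
f\,\partial^\alpha g_\alpha=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta\,\partial^{\alpha-\beta}\big((\partial^\beta f)g_\alpha\big).
$$

Since $j+|\beta|\le m-1$, case (a) gives $(\partial^\beta f)g_\alpha\in Z_{m+j+|\beta|}$. So each term lies in $Z_{m+j+|\alpha|}\subset Z_{j+k}$.

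Now let $j=0$ and $k\ge1$. The arguments in (b) and (c) still apply to every term with $\beta\ne0$. The terms with $\beta=0$ are $f\,\partial^\alpha g$ and $\partial^\alpha(fg_\alpha)$. For these, use that multiplication by $f\in L^\infty$ is bounded on $L^2$ and on $L^{2,1}$, choosing $g_\alpha\in L^{2,1}$ if $g\in Z_k$.

Finally, if $f,g\in E_0$, then $fg$ is bounded and $\nabla(fg)=(\nabla f)g+f\nabla g\in E_1$. So $fg\in E_0$. ∎

### Extending the coefficients

Extend $w_k$, $V_k$ $(k\ge1)$, $\eta$ and $F$ from $D$ to $\mathbb T$. For nonnegative order, use a Sobolev extension. For negative order, extend the representing functions $f_\alpha$ by zero. Replace the extension of $\eta$ by its antisymmetric part, and put $V_0=\nabla\eta+F$. Using the Sobolev embedding for $F$, we get

$$
\|V_k\|_{E_{2m-1-2k}}+\|w_k\|_{E_{2m-2-2k}}+\|\eta\|_{E_{2m-2}}+\|F\|_{Z_{2m-1}}\le C\sigma\tag{6}
$$

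for all relevant $k$. Mollification preserves (6), the relation $V_0=\nabla\eta+F$, and the antisymmetry of $\eta$. By Lemma 1, $X:E_0\to E_{2m-1}=H^{1-m}$ is bounded.

## 3. The a priori estimate

**Lemma 2.** *Let the coefficients be smooth on $\mathbb T$ and satisfy (6), with $\eta^T=-\eta$ and $\sigma$ sufficiently small. Let $A$ be a smooth real matrix field with $\operatorname{div}X(A)=0$ and mean $M$. Then*

$$
\|A\|_{E_0}\le C|M|,\qquad\|A-M\|_{H^m}\le C\sigma|M|,\qquad\|AA^T-MM^T\|_{Z_0}\le C\sigma|M|^2 .
$$

*Proof.* Put $N=\|A\|_{E_0}=\|A\|_{H^m}+\|A\|_\infty$, and assume $\sigma\le1$.

*Step 1: the equation for $A$.* Let $h=\Delta^{m-1}A+A\eta$. Then $X(A)=\nabla h+R$, where

$$
R=AF-(\nabla A)\eta+\sum_{k=1}^{m-1}(\Delta^kA)V_k-\sum_{k=0}^{m-2}(\nabla\Delta^kA)w_k .
$$

The first term lies in $E_0\cdot Z_{2m-1}$. Every other term is a product of two factors whose indices are positive and add up to $2m-1$. So Lemma 1 gives

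$$
\|R\|_{Z_{2m-1}}\le C\sigma N,\qquad\|A\eta\|_{E_{2m-2}}\le C\sigma N .
$$

Since $\operatorname{div}X(A)=0$, we have $h=\overline{A\eta}-\Delta^{-1}\operatorname{div}R$. Also $A-M=\Delta^{1-m}(h-A\eta)$. Therefore

$$
\|h\|_{Z_{2m-2}}\le C\sigma N,\qquad\|A-M\|_{H^m}\le C\sigma N.\tag{7}
$$

*Step 2: the equation for $S=AA^T$.* By the Leibniz rule,

$$
\Delta^{m-1}S=(\Delta^{m-1}A)A^T+A(\Delta^{m-1}A)^T+G .
$$

Here $G$ is a linear combination of products $\partial^\alpha A\,\partial^\beta A^T$ with $|\alpha|,|\beta|\ge1$ and $|\alpha|+|\beta|=2m-2$. Substitute $\Delta^{m-1}A=h-A\eta$. The terms containing $\eta$ add up to $-A(\eta+\eta^T)A^T=0$, so

$$
\Delta^{m-1}S=hA^T+Ah^T+G .
$$

By Lemma 1 and (7), the right side has norm at most $C\sigma N^2$ in $Z_{2m-2}$. Hence $\|S-\bar S\|_{Z_0}\le C\sigma N^2$. Moreover, $\bar S-MM^T$ is the mean of $(A-M)(A-M)^T$, which has size at most $C\sigma^2N^2$. Thus

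$$
\|S-MM^T\|_{Z_0}\le C\sigma N^2.\tag{8}
$$

*Step 3: absorption.* Since $Z_0\subset L^\infty$, taking the trace in (8) gives $\|A\|_\infty^2\le|M|^2+C\sigma N^2$. Together with (7), this yields

$$
N^2\le C|M|^2+C\sigma N^2 .
$$

For small $\sigma$ we get $N\le C|M|$. Insert this in (7) and (8). ∎

## 4. Proof of (i)

**Construction of $A$.** First let the coefficients be smooth. Then $X-\nabla\Delta^{m-1}$ is a differential operator of order at most $2m-2$ with smooth coefficients. So

$$
K=\Delta^{-m}\operatorname{div}\,(X-\nabla\Delta^{m-1})
$$

maps $H^s$ to $H^{s+1}$ for every $s$. In particular, $K$ is compact on $L^2$.

Suppose $A\in L^2$ and $A+KA=M$ is constant. Then $A$ is smooth, $\bar A=M$ and $\operatorname{div}X(A)=0$. Lemma 2 with $M=0$ therefore shows that $\mathrm{Id}+K$ is injective. By the Fredholm alternative, $A+KA=I$ has a solution. By Lemma 2 again,

$$
\operatorname{div}X(A)=0,\qquad\|A\|_{E_0}\le C,\qquad\|A-I\|_{H^m}+\|AA^T-I\|_{Z_0}\le C\sigma.\tag{9}
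$$

For general coefficients, mollify them. Let $X_\nu$ and $A_\nu$ be the resulting operators and solutions. Along a subsequence, $A_\nu\to A$ weakly in $H^m$ and strongly in $L^2$. The coefficients converge strongly in their spaces $E_j$, so $X_\nu(A_\nu)\to X(A)$ in distributions.

The matrices $A_\nu A_\nu^T$ are bounded in $H^m$ and converge to $AA^T$ in $L^1$, hence weakly in $H^m$. Closed balls of $E_0$ and $Z_0$ are convex and, by Fatou's lemma, closed in $H^m$. They are therefore weakly closed, and $A$ satisfies (9).

**Construction of $\varepsilon$ and $P$.** By Lemma 1, the matrix fields in $E_0$ form a Banach algebra, up to an equivalent norm. For $S=AA^T$ we have $\|S-I\|_{E_0}\le C\sigma$. So for small $\sigma$ the binomial series defines $S^{\pm1/2}\in E_0$, with $\|S^{\pm1/2}-I\|_{E_0}\le C\sigma$. These matrices are symmetric and continuous, because $S$ is and the series converge uniformly. Put

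$$
\varepsilon=S^{1/2}-I,\qquad P=S^{-1/2}A .
$$

Then $A=(I+\varepsilon)P$, $PP^T=I$ and $A^{-1}=P^TS^{-1/2}\in E_0$. From $P-I=(S^{-1/2}-I)A+(A-I)$ we get $\|P-I\|_{H^m}\le C\sigma$.

The function $\det P\in E_0\subset H^1$ takes only the values $\pm1$, so it is constant. If it were $-1$, then $P$ would have the eigenvalue $-1$ almost everywhere, and so $|P-I|\ge2$. This is impossible for small $\sigma$. Thus $P\in SO(n)$ almost everywhere.

**Construction of $B$.** Write $X=X(A)$. By (6), (9) and Lemma 1, $\|X\|_{H^{1-m}}\le C\sigma$. The field $Y=\Delta^{-1}X$ is divergence free. Choose smooth functions $\zeta_i$ on $\mathbb T$ that equal $x_i$ on $D$, and put

$$
B_{ij}=\partial_iY_j-\partial_jY_i+\frac{\zeta_i\bar X_j-\zeta_j\bar X_i}{2m-1}.
$$

Then $\|B\|_{H^{2-m}}\le C\sigma$. On $D$ we have $\sum_i\partial_iB_{ij}=\Delta Y_j+\bar X_j=X_j$. This proves (i). ∎

## 5. Proof of (ii)

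Extend $u$ from $U$ to an element of $H^m(\mathbb T)$, so that $\nabla u\in E_1$. Let $Lu$ be the left side of (1) minus the right side. For smooth row vectors $\varphi$, integration by parts gives

$$
\langle Lu,\varphi\rangle=-\langle X(\varphi),\nabla u\rangle.\tag{10}
$$

Keep $A\in E_0$ fixed, and suppose for the moment that $u$ and the coefficients are smooth. The divergence of $\Gamma_k(f)$ telescopes to $A\Delta^kf-(\Delta^kA)f$. Likewise, the first two sums in (3) together have divergence $A\Delta^mu+\nabla\Delta^{m-1}A\cdot\nabla u$. Adding up all the terms,

$$
\operatorname{div}J=A\,Lu+X(A)\cdot\nabla u .
$$

Testing with $\varphi$ gives

$$
\langle\operatorname{div}J-X(A)\cdot\nabla u,\varphi\rangle=-\langle X(\varphi A),\nabla u\rangle .
$$

In each term of $J$ the indices add up to $2m-1$. By Lemma 1, both sides of the last identity are therefore continuous in $u\in H^m$ and in the coefficients $V_k,w_k$. So the identity holds without the smoothness assumption.

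On $D$, the Leibniz rule and $B_{ij}=-B_{ji}$ give $\operatorname{div}\langle B,du\rangle=\delta B\cdot\nabla u=X(A)\cdot\nabla u$. Hence

$$
\big\langle\operatorname{div}(J-\langle B,du\rangle),\varphi\big\rangle=-\langle X(\varphi A),\nabla u\rangle\qquad\text{for }\varphi\in C_c^\infty(U).\tag{11}
$$

It remains to compare (10) and (11). Let $\mathcal T$ be the space of row vectors in $E_0$ with compact support in $U$. If $\Phi_\nu$ is bounded in $E_0$ and converges to $\Phi$ in $L^2$, then $X(\Phi_\nu)$ is bounded in $H^{1-m}$ and converges to $X(\Phi)$ in distributions. Therefore

$$
\langle X(\Phi_\nu),\nabla u\rangle\to\langle X(\Phi),\nabla u\rangle .
$$

Apply this to $\varphi_\nu$ and to $\varphi_\nu A$, where $\varphi_\nu$ are the mollifications of $\varphi\in\mathcal T$. We find that

- (1) holds in $U$ if and only if $\langle X(\varphi),\nabla u\rangle=0$ for all $\varphi\in\mathcal T$;
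- (4) holds if and only if $\langle X(\varphi A),\nabla u\rangle=0$ for all $\varphi\in\mathcal T$.

Since $A$ and $A^{-1}$ lie in $E_0$, the map $\varphi\mapsto\varphi A$ is a bijection of $\mathcal T$. So the two conditions are equivalent. ∎

## 6. Proof of (iii)

We use the following form of interior regularity.

> **(R)** If $\Delta^kf$ agrees on an open set $O$ with some $g\in Z_{j+2k}$, then $\chi f\in Z_j$ for every $\chi\in C_c^\infty(O)$.

Indeed, $\Delta^{-k}g\in Z_j$, and $f-\Delta^{-k}g$ is polyharmonic, hence smooth, in $O$.

**Small coefficients.** Let $\sigma<\sigma_0$, and extend $u$ as in Section 5. By Lemma 1,

$$
V_k\cdot\nabla u\in Z_{2m-2k}\ \ (k\ge1),\qquad w_k\nabla u\in Z_{2m-1-2k},\qquad\langle B,du\rangle\in Z_{2m-1}.
$$

A second application of Lemma 1 shows that every term in (3), except $A\nabla\Delta^{m-1}u$, lies in $Z_{2m-1}$. So does $(\nabla A)\Delta^{m-1}u$. Thus (4) takes the form

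$$
\Delta(A\Delta^{m-1}u)=\operatorname{div}g\quad\text{in }U,\qquad g\in Z_{2m-1}.
$$

By (R), $\chi A\Delta^{m-1}u\in Z_{2m-2}$ for every $\chi\in C_c^\infty(U)$. Multiplying by $A^{-1}\in E_0$ gives $\chi\Delta^{m-1}u\in Z_{2m-2}$. Here we used $A^{-1}(Af)=f$ for $f\in E_{2m-2}$, which follows by approximating $f$ smoothly.

Now apply (R) on an open set where $\chi=1$. It shows that $u$ is locally in $Z_0\subset C^0$.

**General coefficients.** Fix $x_0\in U$, and let $U_r=x_0+D_r\subset U$. For a coefficient $a$ whose index in (6) is $j$, put $a_r(x)=r^ja(x_0+rx)$. Then $u(x_0+rx)$ solves (1) in $D$ with the coefficients $a_r$. We estimate their norms in (2).

If $j\le m$ and $|\alpha|\le m-j$, put $p=2m/(j+|\alpha|)\ge2$. Then $\partial^\alpha a\in L^p$ by (5), and

$$
\|\partial^\alpha a_r\|_{L^2(D)}\le C\|\partial^\alpha a_r\|_{L^p(D)}=C\|\partial^\alpha a\|_{L^p(U_r)} .
$$

For the remaining coefficients, fix representations $a=\sum\partial^\alpha a_\alpha$ and $F=\sum\partial^\alpha F_\alpha$ in the spaces (2). Then

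$$
\begin{aligned}
\|a_r\|_{W^{m-j,2}(D)}&\le\sum_{|\alpha|\le j-m}r^{j-m-|\alpha|}\|a_\alpha\|_{L^2(U_r)},\\
\|F_r\|_{W^{2-m,\frac{2m}{m+1},1}(D)}&\le\sum_{|\alpha|\le m-2}r^{m-2-|\alpha|}\|F_\alpha\|_{L^{\frac{2m}{m+1},1}(U_r)} .
\end{aligned}
$$

All the right sides tend to $0$ as $r\to0$, by absolute continuity of the norms. So the previous case applies for small $r$, and $u$ is continuous near $x_0$. This completes the proof of the theorem. ∎

## Appendix. Comparison with the Uhlenbeck gauge

The rotation used in [HL], which we call $Q$, satisfies

$$
\nabla Q=Q\Omega-\xi Q,\qquad\operatorname{div}\xi=0,\qquad\Delta^{m-2}\operatorname{div}\Omega=-\eta,\tag{12}
$$

where $\nabla Q$, $\Omega$ and $\xi$ have norm $O(\sigma)$ in $W^{m-1,2}$. Our $\xi$ is their $\delta\xi$. One obtains such a $Q$ on all of $D$ by extending $\Omega$ to $D_2$ before fixing the gauge.

**Proposition.** *Let $Q\in W^{m,2}(D,SO(n))$ satisfy (12) with these bounds, and let $\sigma$ be small. Then (i) and (ii) hold on $D_{1/2}$ with $P=Q$ and $\|\varepsilon\|_{W^{m,2}}+\|\varepsilon\|_{L^\infty}=O(\sigma)$. As in [HL], neither symmetry of $\varepsilon$ nor a bound on $P-I$ is asserted.*

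*Proof.* Cut off $Q$ minus its mean, $\Omega$ and $\xi$, leaving them unchanged on $D_{3/4}$. We may then regard them as defined on $\mathbb T$, with $Q$ bounded in $E_0$ and with $\nabla Q,\Omega,\xi$ of size $O(\sigma)$ in $E_1$. Write $f\equiv g$ if $f-g$ agrees on $D_{3/4}$ with an element of $Z_{2m-2}$ of norm $O(\sigma)$.

By (12), $\Delta Q=Q\operatorname{div}\Omega+\nabla Q\cdot\Omega-\xi\cdot\nabla Q$ on $D_{3/4}$. Lemma 1 then gives $\Delta^{m-1}Q\equiv-Q\eta$. Step 1 of Lemma 2 does not use smoothness, and gives $\Delta^{m-1}A\equiv-A\eta$. As in Step 2,

$$
\Delta^{m-1}(AQ^T)\equiv-A(\eta+\eta^T)Q^T=0 .
$$

Let $c$ be the mean of $AQ^T$. It follows that $AQ^T-c=z+v$, where $\|z\|_{Z_0}=O(\sigma)$ and $v$ is polyharmonic in $D_{3/4}$.

By Lemma 1, $\nabla(AQ^T)=O(\sigma)$ in $E_1$. So $AQ^T-c$ and $v$ are $O(\sigma)$ in $H^m$. The interior estimate for $v$ now gives $AQ^T-c=O(\sigma)$ in $L^\infty(D_{1/2})$.

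On $D_{1/2}$, the matrix $AQ^T$ is within $O(\sigma)$ of $SO(n)$, by part (i) of the theorem. Hence $c$ has a bounded inverse. By linearity we may replace $(A,B)$ by $(c^{-1}A,c^{-1}B)$, and

$$
c^{-1}A=\big(I+c^{-1}(AQ^T-c)\big)Q
$$

has the required form. ∎
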